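\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\bb}{\mathsf b}
\newcommand{\dn}{\partial_{\mathrm n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\Pol}{\mathrm{Pol}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anisotropic singularities and critical lemniscates]{Free energy of planar Coulomb gases with conformal singularities: anisotropy and critical lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
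We study the partition function $Z_n$ of the planar Coulomb gas at $\beta=2$ with finitely many point charges. For general potentials, whose droplet may have several components and whose density may vanish or diverge at interior points, we expand $\log Z_n$ through the constant term. The coefficient of $\log n$ depends on the angular profile of each singularity. The value conjectured by Byun is correct precisely when this profile is constant, and it fails for an explicit quartic potential. For the potentials $|P|^2$, with $P$ an arbitrary polynomial, we also allow the singularities to cross the boundary of the droplet, and we obtain an expansion that is uniform through the resulting topological transitions. Byun's theorem on lemniscate ensembles is the non-critical case of $P(z)=z^d-t$.
\end{abstract}

\maketitle

\section{Introduction and results}

Write $dA=d^2z/\pi$ and $\Delta=\partial\bar\partial$. Given a potential $Q:\C\to\R$, finitely many distinct points $p_j$ and charges $c_j>-1$, we consider
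\begin{equation}
Z_n=\int_{\C^n}\prod_{k<l}|z_k-z_l|^2\prod_{k=1}^n e^{-nQ(z_k)+f(z_k)}\,dA(z_k),\qquad f(z)=\sum_j 2c_j\log|z-p_j|.
\end{equation}
The equilibrium measure $\sigma=\Delta Q\,\mathbf 1_S\,dA$ minimises $\iint\log\frac1{|z-z'|}\,d\mu\,d\mu+\int Q\,d\mu$ among probability measures. We denote the minimum by $I_Q$ and the Euler characteristic of the droplet $S$ by $\chi$, and we put $\varphi=\frac12\log\Delta Q$. The expected form of the free energy is
\begin{equation}\label{expansion}
\log Z_n=-I_Q\,n^2+\tfrac12\,n\log n+C_3\,n+C_4\log n+C_5+o(1).
\end{equation}

For regular potentials, $C_4=(6-\chi)/12$ was predicted in \cite{JMP} and $C_5$ in \cite{ZW}. Radial potentials were treated in \cite{BKS,ACC}. Recently Byun, Hedenmalm, Wennman and Yoo \cite{BHWY} proved \eqref{expansion}, to all orders, when $f=0$, $S$ is connected with analytic boundary, and $Q$ is real-analytic with $\Delta Q>0$ near $S$. For point charges at regular bulk points, see \cite{WW,BDHK,LW}.

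Byun \cite[Theorem 1.1]{By} went beyond the regular setting for $Q=|z^d-t|^2-t^2$, with one charge at the origin and $t\ne1/\sqrt d$. He found an oscillating $C_5$ for $t>1/\sqrt d$, where $S$ is disconnected, and an anomalous $C_4$ for $t<1/\sqrt d$, where $\Delta Q$ vanishes inside $S$. His proof rests on the rotational symmetry. We address two questions that it leaves open.
\begin{itemize}
\item \textbf{(General singularities)} It is conjectured in \cite{By} that a point where the density is of order $|z-p|^{2d-2}$, with $d$ or $1/d$ an integer, adds $(d-1)^2/(12d)$ to $C_4$. Related formulae for cones on closed surfaces appear in \cite{Kl,CW}.
\smallskip
\item \textbf{(Critical regime)} When the topology changes, the singularity lies on $\partial S$ and neither expansion of \cite{By} applies. The behaviour of $Z_n$ there was raised by Dea\~no and Simm \cite{DS}.
\end{itemize}

Let $\check Q(z)=\int\log|z-z'|^2\,d\sigma(z')$ and $W=Q-\check Q-\mathrm{const}$, normalised by $W=0$ on $S$. Our first theorem assumes the following.
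\begin{itemize}
\item[(A1)] $Q$ is continuous, $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$, and $W>0$ off $S$.
\item[(A2)] $S$ is bounded by finitely many disjoint real-analytic Jordan curves. They avoid the points $p_j$, and $Q$ is real-analytic near them.
\item[(A3)] On $S\setminus\{p_j\}$, $Q$ is smooth and $\Delta Q>0$. For each $p_j\in S$ there are real numbers $d_j>0$, $\alpha\in(0,1]$ and a smooth periodic function $\omega_j$ such that
$$
\varphi(p_j+\varrho e^{i\theta})=(d_j-1)\log\varrho+\omega_j(\theta)+O(\varrho^\alpha),\qquad\varrho\to0 .
$$
The error bound persists under any number of derivatives $\varrho\partial_\varrho$ and $\partial_\theta$.
\end{itemize}
To each $p_j\in S$ we attach the number
\begin{equation}\label{kappa}
\kappa_j=\frac{(d_j-1)^2}{12d_j}-\frac{c_j(d_j-c_j-1)}{2d_j}+\frac1{24\pi d_j}\int_0^{2\pi}\omega_j'(\theta)^2\,d\theta .
\end{equation}

We need some notation for the constant term. Let $u=f-\varphi$ on $S$, extended harmonically to $\Ch\setminus S$. For a smooth conformal metric $g$ on $\Ch$, put
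\begin{equation}
\mathcal D(S,g)=\frac12\log\frac{2\,{\det}'(\Ch,g)}{\operatorname{area}(\Ch,g)\,\det(\Ch\setminus S,g)\,\det(\D,|dz|^2)^{\chi}} .
\end{equation}
Here $\det$ is the zeta-regularised determinant of the Laplacian with Dirichlet boundary conditions, and the prime omits the zero mode. By \eqref{PA} below, $\mathcal D$ depends only on $g|_S$. Let $D_\epsilon$ be the union of the discs of radius $\epsilon$ about the points $p_j\in S$, let $\mathsf k$ be the signed curvature of $\partial S$, and set
\begin{equation}\label{F}
\begin{split}
\mathcal F=\lim_{\epsilon\to0}\bigg[&\frac1{8\pi}\int_{\C\setminus D_\epsilon}|\nabla u|^2\,d^2z-\int_{S\setminus D_\epsilon}\Big(\frac{|\nabla\varphi|^2}{24}+\frac{\Delta\varphi}4\Big)dA+\sum_{p_j\in S}2d_j\kappa_j\log\epsilon\bigg]\\
&-\frac1{12\pi}\int_{\partial S}\mathsf k\,\varphi\,|dz|+\mathcal D(S,|dz|^2).
\end{split}
\end{equation}
Finally, define the Riemann theta function
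\begin{equation}\label{Theta}
\Theta_n=\sum_\phi\exp\Big(-\frac\pi2\int|\nabla\phi|^2\,d^2z+\frac i2\int\nabla\phi\cdot\nabla u\,d^2z+2\pi i n\int\phi\,d\sigma\Big).
\end{equation}
The sum is over the continuous functions $\phi$ on $\Ch$ that are integer-valued on $S$ and harmonic off $S$, modulo constants. By Poisson summation, $\Theta_n$ lies between two positive constants. It equals $1$ if $S$ is connected.

\begin{thm}[\textbf{Free energy with general conformal singularities}]\label{Thm general}
Under \textup{(A1)--(A3)}, the expansion \eqref{expansion} holds with error $O(n^{-\delta})$ for some $\delta>0$, where
\begin{align}
C_3&=\frac{\log(2\pi)}2-1+\int(f-\varphi)\,d\sigma,\qquad C_4=\frac{6-\chi}{12}+\sum_{p_j\in S}\kappa_j,\\
C_5&=\frac{\log(2\pi)}2+\chi\,\zeta'(-1)+\mathcal F+\log\Theta_n+\sum_{p_j\in S}\mathcal C(d_j,c_j,\omega_j).\label{C5}
\end{align}
The number $\mathcal C(d,c,\omega)$ depends only on its arguments. If $\omega$ is constant, then
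\begin{equation}\label{C iso}
\mathcal C(d,c,\omega)=\Upsilon(d,c)-\zeta'(-1)+\tfrac1{12}\log d+\kappa\,(2\omega-\log d),
\end{equation}
where $\kappa$ is given by \eqref{kappa} and $\Upsilon(d,c)$ is the constant term in the large $n$ expansion of $\sum_{k=0}^{n-1}\log\Gamma(\frac{k+1+c}d)$. For $d\in\mathbb N$, in terms of the Barnes $G$-function,
$$
\Upsilon(d,c)=d\,\zeta'(-1)+\frac{1+2c-d}4\log(2\pi)+\Big(\frac1{12}-\kappa\Big)\log d-\sum_{k=0}^{d-1}\log G\Big(\frac{k+1+c}d\Big).
$$
\end{thm}

Thus the order of a singularity does not determine its contribution to $C_4$.

\begin{cor}\label{Cor}
Assume \textup{(A1)--(A3)}, with $f=0$ and a single singular point $(d,\omega)$ in $S$. The value $C_4=\frac{6-\chi}{12}+\frac{(d-1)^2}{12d}$ conjectured in \cite{By} is correct if and only if $\omega$ is constant. For example, let
$$
Q(z)=\tfrac12|z|^4+a\big(\tfrac23|z|^2-1\big)\re z^2,\qquad 0<a<\tfrac34 .
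$$
Then $S=\overline\D$ and $\Delta Q\asymp|z|^2$, but $C_4=\frac5{12}+\frac1{24\sqrt{1-a^2}}$ instead of $\frac5{12}+\frac1{24}$.
\end{cor}

We turn to lemniscates. Let $Q=|P|^2$, where $P$ is any polynomial of degree $d\ge1$. After an affine change of variable, $P$ is monic with no $z^{d-1}$ term. We include all critical points of $P$ among the $p_j$, with $c_j=0$ if they carry no charge. Let $d_j$ be the local degree of $P$ at $p_j$, and put
$$
r=\frac1{\sqrt d},\qquad a_j=|P(p_j)|,\qquad\gamma_{jk}=\frac{k+1+c_j}{d_j}-1\quad(0\le k<d_j).
$$
Then $S=\{|P|\le r\}$ and $I_Q=\frac3{4d}+\frac{\log d}{2d}$. The function $\check Q$ equals $|P|^2-\frac{1+\log d}d$ on $S$ and $\frac2d\log|P|$ elsewhere. Since $\chi=d-\sum_{a_j\le r}(d_j-1)$, the coefficients of Theorem~\ref{Thm general} become
\begin{equation}\label{C3C4}
C_3=\frac{\log(2\pi)}2-1-\log d+\sum_{j,k}\gamma_{jk}\,\check Q(p_j),\qquad C_4=\frac{6-d}{12}+\frac12\sum_{j:\,a_j\le r}\sum_k\gamma_{jk}^2 .
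\end{equation}
These expressions also make sense when the set $J=\{j:a_j=r\}$ is non-empty. In that case we unfold the critical configuration. For small $\tau\in\R^J$ there is a unique smooth deformation of $P$ and the $p_j$ with
$$
a_j=r-\tau_j\qquad(j\in J)
$$
that preserves the normalisation of $P$, the local degrees, $\arg P(p_j)$ for $j\in J$, and $P(p_j)$ for $j\notin J$; see Subsection~\ref{Sub critical}. If no $\tau_j$ vanishes, Theorem~\ref{Thm general} applies and defines $C_5(\tau)$. Put
$$
b_\gamma(s)=\gamma^2\log|2s|+\frac\gamma2\log(2\pi)-\log G(1+\gamma).
$$

\begin{thm}[\textbf{Free energy of arbitrary lemniscate ensembles}]\label{Thm lem}
Let $Q=|P|^2$.
\begin{itemize}
\item[\textup{(i)}] \textup{\textbf{(Non-critical regime)}} If $J=\emptyset$, then \eqref{expansion} holds with \eqref{C3C4}, \eqref{C5} and error $O(n^{-1})$. The term $C_5$ depends on $n$ only modulo $d$.
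\smallskip
\item[\textup{(ii)}] \textup{\textbf{(Critical regime)}} There are continuous functions $\mathcal B_\gamma:\R\to\R$, depending only on $\gamma>-1$, with
$$
\lim_{s\to+\infty}\mathcal B_\gamma(s)=0,\qquad\lim_{s\to-\infty}\big(\mathcal B_\gamma(s)+b_\gamma(s)\big)=0,
$$
and with the following property. If $J\neq\emptyset$ and $\tau_0>0$ is small, then
$$
\mathcal M_n(\tau)=C_5(\tau)+\sum_{j\in J:\,\tau_j<0}\sum_kb_{\gamma_{jk}}(\tau_j)
$$
extends continuously to $[-\tau_0,\tau_0]^J$, and uniformly on this cube,
\begin{equation}\label{uniform}
\begin{split}
\log Z_n&=-I_Q\,n^2+\tfrac12\,n\log n+C_3(\tau)\,n+C_4(0)\log n\\
&\quad+\mathcal M_n(\tau)+\sum_{j\in J}\sum_{k=0}^{d_j-1}\mathcal B_{\gamma_{jk}}(\sqrt n\,\tau_j)+o(1).
\end{split}
\end{equation}
\end{itemize}
In particular, an expansion \eqref{expansion} with the coefficients \eqref{C3C4} holds for every polynomial and every position of the charges.
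\end{thm}

\begin{rem}[The symmetric case]
For $P=z^d-t$, part (i) is the expansion of \cite[Theorem 1.1]{By}, up to the shift of $Q$ by $t^2$. Part (ii), with $\tau=1/\sqrt d-t$, joins its two regimes. The elementary oscillatory term of \cite{By} comes from evaluating a non-degenerate theta function at $d$ points. For $d=2$, for instance, \eqref{Theta} reads $\Theta_n=\sum_m(-1)^{mn}\mathsf q^{m^2}$ with $0<\mathsf q<1$.
\end{rem}

\begin{rem}[What remains open]
The function $\mathcal B_\gamma$ is defined in \eqref{B def} through an extremal problem. For $P=z$ it describes the moments of the Ginibre characteristic polynomial at the edge, which are expressed by Painlev\'e IV in \cite{DS} when $\gamma$ is a positive integer. We do not make this identification for other $\gamma$. For non-constant $\omega$, we obtain $\mathcal C$ only as a limit. Boundary singularities are treated only for lemniscates. In the setting of \cite{BHWY}, our error term is weaker than theirs.
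\end{rem}

\subsection*{Strategy of the proofs}
Because the bulk screens, the cost of a local change of the potential does not depend on the rest of the system. We use this to fill the components of $\Ch\setminus S$ one at a time, comparing each with an explicit model, and to smooth each interior singularity scale by scale. For a singularity near the boundary, a differential identity expresses $\partial_{\tau_j}\log Z_n$ through an extremal problem, which we analyse inside, at and outside the edge.

Several tools are borrowed. Integrating the Bergman kernel expansion is standard on closed surfaces \cite{KMMW}. The screening lemma is a weighted $\bar\partial$-estimate in the spirit of \cite{De}. The model computation combines Schur functions, as in \cite{BD}, with Grunsky kernels, as in \cite{JV}. Deducing the edge density from an upper bound and the total mass follows an idea of Berman \cite{Be}. Edge universality for disconnected droplets, and its approach through limiting spaces of entire functions, are due to Cronvall and Wennman \cite{CrW}. Differentiation in the position of a charge is used in \cite{By}.

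\section{Proofs of main results}

Throughout, $C$ and $\delta$ are positive constants that may change from line to line, and $\Pol_n$ is the space of polynomials of degree less than $n$.

\subsection{Backgrounds and screening}

It is convenient to work on the sphere. A \emph{background} $\bb=(\sigma,W,f)$ consists of a probability measure $\sigma$ on $\Ch$ with an $L^p$ density, $p>1$, a Lipschitz function $W\ge0$, and a length element $e^f|dz|$. The latter is smooth and positive on $\Ch$, apart from finitely many factors $|z-p_j|^{2c_j}$. We write $\sigma=\rho\,\mathbf 1_S\,dA$ and $\rho=e^{2\varphi}$. Under a change of coordinate $z=\psi(\xi)$, both $f$ and $\varphi$ gain the term $\log|\psi'|$, so $u=f-\varphi$ is a function on $S$. With $\nu=\sum_k\delta_{z_k}-n\sigma$, put
\begin{equation}
\mathcal Z_n(\bb)=\frac1{n!}\int\exp\Big(\iint_{z\ne z'}\log|z-z'|\,d\nu\,d\nu\Big)\prod_{k=1}^ne^{(f-nW)(z_k)}\,dA(z_k).
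\end{equation}
This is M\"obius invariant, because $\nu$ has total mass zero.

Let $w=e^{-n\check Q-nW+f}$. For an open set $U$, let $B_U(z)$ be the supremum of $|q(z)|^2w(z)$ over holomorphic $q$ on $U$ with $\int_U|q|^2w\,dA\le1$. The measure $B_U\,dA$ is conformally invariant. It is also invariant under a change of gauge $w\mapsto|F|^2w$, with $F$ holomorphic and zero-free on $U$. Since $w\asymp|z|^{-2n-2}$ at infinity, the entire functions in $L^2(w)$ form $\Pol_n$, and $R=B_\C$ is the one-point function. Along a segment $\bb_s=(\sigma+s\Delta h\,dA,\,W+s\dot W,\,f+s\dot f)$ we have
\begin{equation}\label{variation}
\frac d{ds}\log\mathcal Z_n(\bb_s)=\int(\dot f-nh-n\dot W)\,R_s\,dA+n^2\int h\,d\sigma_s .
\end{equation}

If $W=0$ on a compact $S\subset\C$ and $U$ is a neighbourhood of $S$, then
\begin{equation}\label{BM}
\sup_\C|q|^2e^{-n\check Q}\le n^C\int_U|q|^2w\,dA,\qquad q\in\Pol_n .
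\end{equation}
Indeed, the supremum is attained on $S$ by the maximum principle. There we use the mean value inequality on an annulus of size $n^{-C}$ avoiding the $p_j$, and the H\"older continuity of $\check Q$ and $W$. By \eqref{BM}, removing a closed set on which $W>0$ changes the Gram matrix of $\Pol_n$ by a factor $1+O(e^{-\delta n})$. We may therefore modify $W$ and $f$ away from $S$. In particular, $(Q,f)$ in Theorem~\ref{Thm general} gives a background with no charges off $S$, and
\begin{equation}\label{Z to Z}
\log Z_n=\log n!-I_Q\,n^2+\log\mathcal Z_n(\bb)+O(e^{-\delta n}).
\end{equation}

We use H\"ormander's estimate in the following form. If $\Psi$ is subharmonic on $\C$, and smooth with $\Delta\Psi>0$ near the compact support of a smooth function $g$, then $\bar\partial v=g$ has a solution with $\int|v|^2e^{-\Psi}\le\int|g|^2e^{-\Psi}/\Delta\Psi$.

\begin{lem}\label{Lem screening}
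Let $U'\subset U$ be open, and let $\eta\in C_c^\infty(U)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $U'$. Let $\Psi$ be subharmonic with $w\le Ae^{-\Psi}$ on $\C$. Suppose that near $\operatorname{supp}\nabla\eta$ the function $\Psi$ is smooth, $e^{-\Psi}\le Aw$, and $\Delta\Psi>T(|\nabla\eta|^2+|\Delta\eta|)$, where $T\ge1$. Then, with constants depending only on $A$,
$$
0\le B_U-R\le Ce^{-\delta\sqrt T}B_{U'}\qquad\text{on }U'.
$$
\end{lem}

\begin{proof}
The first inequality is clear. Let $K$ be the reproducing kernel of $U$ at $z\in U'$, and let $M\ge\|K\|$ be the norm of evaluation at $z$ for $U'$. Put $\lambda=\epsilon\sqrt T(1-\eta)$ and $I=\int_U|K|^2e^\lambda w\,dA$. For small $\epsilon=\epsilon(A)$, H\"ormander's estimate for $\Psi+\lambda$ gives $v$ with $\bar\partial v=K\bar\partial e^\lambda$ and $\int|v|^2e^{-\lambda}w\,dA\le I/4$. The function $(e^\lambda-1)K-v$ is holomorphic on $U$. Pairing it with $K$ gives
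$$
I=\|K\|^2+\langle v,K\rangle-v(z)\le M^2+\tfrac12I+\tfrac12M\sqrt I ,
$$
so $I\le4M^2$. Now let $\tilde\eta\in[0,1]$ be a smooth function of $\eta$ that vanishes for $\eta=0$ and equals $1$ for $\eta\ge\frac12$. By the bound on $I$, we can solve $\bar\partial\tilde v=K\bar\partial\tilde\eta$ with $\|\tilde v\|\le CMe^{-\delta\sqrt T}$. The entire function $q=\tilde\eta K-\tilde v$ shows that $R(z)/w(z)\ge2\re q(z)-\|q\|^2\ge\|K\|^2-CM^2e^{-\delta\sqrt T}$.
\end{proof}

If $f$ is bounded above and $\operatorname{supp}\nabla\eta$ lies in the smooth part of the bulk, we take $\Psi=n\check Q$.

We also use the Bergman kernel expansion \cite{BBS,Lu}. For a weight $e^{-TQ+f}$ on $\D$, with $Q,f$ in a bounded subset of $C^\infty$ and $\rho=\Delta Q\ge\delta$, it states that $B_\D(0)=T\rho+R_0+R_1/T+O(T^{-2})$, where
$$
R_0=\Delta(\varphi-f),\qquad R_1=\Delta\big(\rho^{-1}\Delta(\tfrac13\varphi-\tfrac12f)\big).
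$$
Suppose that the derivatives of $\varphi$ and $f$ are bounded after rescaling a disc $D(z,\epsilon)\subset S$ to $\D$, and that $T=n\rho(z)\epsilon^2$ is large. Given $\Psi$ as in Lemma~\ref{Lem screening}, we obtain at $z$
\begin{equation}\label{bulk}
R=n\rho+R_0+n^{-1}R_1+O(\epsilon^{-2}T^{-2}).
\end{equation}

Finally, let $\mathsf K$ denote Gaussian curvature and $\dn$ the outward normal derivative of $S$. The Polyakov--Alvarez formulae \cite{OPS} on $\Ch$ and on $\Ch\setminus S$ give
\begin{equation}\label{PA}
\mathcal D(S,e^{2\lambda}g)-\mathcal D(S,g)=-\frac1{24\pi}\int_S\big(|\nabla\lambda|^2+2\mathsf K\lambda\big)-\frac1{12\pi}\int_{\partial S}\mathsf k\lambda-\frac1{8\pi}\int_{\partial S}\dn\lambda,
\end{equation}
with the right side computed in $g$. The determinants of the unit sphere and the unit disc are $e^{1/2-4\zeta'(-1)}$ and $2^{-1/6}\pi^{-1/2}e^{-5/12-2\zeta'(-1)}$ \cite{OPS,We}. With the same formulae, they yield
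\begin{equation}\label{D values}
\mathcal D\big(\Ch,(1+|z|^2)^{-2}|dz|^2\big)=\tfrac23,\qquad\mathcal D(\overline\D,|dz|^2)=0 .
\end{equation}

\subsection{Regular backgrounds}

Call $\bb$ \emph{regular} if $S$ is $\Ch$ or is bounded by disjoint analytic curves, $\rho$ is smooth and positive on $S$, $f$ has no charges, $\{W=0\}=S$, and, near $\partial S$, $\check Q+W$ is real-analytic and $f$ is harmonic. Call it \emph{round} if, in addition, each boundary curve is the unit circle in some local conformal coordinate $\xi$ in which $\rho$ is radial. We always put $S$ on the side $|\xi|\le1$. Then $W$ is radial near the curve as well, by uniqueness for the Cauchy problem $\Delta W=\rho$, $W=|\nabla W|=0$. With $g=\rho|dz|^2$, define the coordinate-free quantity
\begin{equation}\label{P cov}
\begin{split}
\mathcal P_n(\bb)&=\frac n2\log\frac{2\pi}n+n\int u\,d\sigma+\chi\Big(\zeta'(-1)-\frac{\log n}{12}\Big)+\log\Theta_n\\
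&\quad+\frac1{8\pi}\int_{\Ch}|\nabla u|^2+\frac1{8\pi}\int_{\partial S}\dn u-\frac3{16\pi}\int_S\mathsf K+\mathcal D(S,g),
\end{split}
\end{equation}
and put $\mathcal E_n=\log\mathcal Z_n-\mathcal P_n$. If $S\subset\C$, then \eqref{PA} shows that
\begin{equation}\label{P flat}
\text{the second line of \eqref{P cov} equals }\ \mathcal F+\frac12\int_S\Delta f\,dA .
\end{equation}

\begin{prop}\label{Prop regular}
We have $\mathcal E_n(\bb)=O(n^{-1/9})$ if $\bb$ is regular, and $\mathcal E_n(\bb)=O(n^{-1})$ if $\bb$ is round.
\end{prop}

\begin{proof}
\emph{Step 1: changes in the bulk.} Let $h$ and $\dot f$ be smooth and supported in the interior of $S$. Then $\dot\varphi=\Delta h/(2\rho)$. Integration by parts in \eqref{P cov} and \eqref{PA} gives
\begin{equation}\label{P var}
\frac d{ds}\mathcal P_n(\bb_s)=\int_S\dot f\,(n\rho+R_0)\,dA-\int_Sh\,(nR_0+R_1)\,dA .
\end{equation}
By \eqref{variation} and \eqref{bulk}, $\frac d{ds}\mathcal E_n=O(n^{-1})$. If $S=\Ch$, such a segment joins $\bb$ to $\rho=(1+|z|^2)^{-2}$, $f=\varphi$. There the monomials are orthogonal, and
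$$
\log\mathcal Z_n=\frac{n^2}2+\log\frac{G(n+1)^2}{(n!)^n}=\frac n2\log\frac{2\pi}n-\frac{\log n}6+2\zeta'(-1)-\frac1{12}+O(n^{-1}).
$$
By \eqref{D values}, this proves $\mathcal E_n=O(n^{-1})$ whenever $S=\Ch$.

\smallskip
\emph{Step 2: a union of discs.} Suppose that $S=\bigcup_{i=1}^\ell\psi_i(\overline\D)\subset\C$, where the $\psi_i$ are univalent near $\overline\D$ with disjoint images. Suppose also that, in each coordinate $\xi=\psi_i^{-1}$, the functions $\rho$ and $W$ are radial and $f=f_i+H$, with $f_i$ radial, $H$ harmonic and $H(0)=0$. Let $\rho$ and $f_i$ be constant near $0$, and let $\mu_i$ be the mass of the $i$th disc.

We confine the particles to $|\xi|\le r_0$, with $r_0>1$ close to $1$, and sum over the occupation numbers $N_i=n\mu_i+x_i$, where $\sum x_i=0$. With $\mathcal K=\log|\psi_i(\xi)-\psi_j(\xi')|-\delta_{ij}\log|\xi-\xi'|$, we get, up to an exponentially small relative error,
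\begin{equation}\label{sum x}
\mathcal Z_n=\sum_x\prod_{i=1}^\ell\mathcal Z^{(i)}(N_i)\cdot\mathbb E_x\exp\Big(\iint\mathcal K\,d\nu\,d\nu+\int H\,d\nu\Big).
\end{equation}
Here $\mathbb E_x$ refers to $\ell$ independent radial ensembles. Their partition functions $\mathcal Z^{(i)}$ and the squared norms $\mathsf h_j$ of their monomials are studied in Appendix~\ref{App}. For $|x_i|\le n^{1/4}$,
\begin{equation}\label{radial}
\log\mathcal Z^{(i)}(N_i)=\mathcal P^{(i)}+x_i\Big(u_i+\frac12\log\frac{2\pi}n\Big)+O\Big(\frac{1+|x_i|^3}n\Big).
\end{equation}
Here $u_i$ is the mean of $u$ on the $i$th circle, and $\mathcal P^{(i)}$ is \eqref{P cov} for $(\rho,f_i)$ on $\overline\D$, with its first term multiplied by $\mu_i$. Since $\mathsf h_{j+1}\le r_0^2\mathsf h_j$, the error in \eqref{radial} is bounded above by $x_i^2\log r_0+C(1+|x_i|)$ for all $x_i$.

The exponential in \eqref{sum x} has the form $|F_x|^2$, where $\log F_x$ is a quadratic polynomial, with exponentially decaying coefficients, in the power sums $\mathsf p_{i,m}=\sum\xi^m$, $m\geq1$, of the $\ell$ ensembles. Expand $F_x=\sum_\lambda F_{x,\lambda}\prod_is_{\lambda^i}$ in Schur functions. By the bialternant formula,
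$$
\mathbb E_x|F_x|^2=\sum_\lambda|F_{x,\lambda}|^2\,\mathsf r_\lambda,\qquad\mathsf r_\lambda=\prod_i\prod_{j=1}^{N_i}\frac{\mathsf h_{N_i-j+\lambda^i_j}}{\mathsf h_{N_i-j}},
$$
with $\mathsf r_\lambda=0$ if some $\lambda^i$ has more than $N_i$ parts. We always have $\mathsf r_\lambda\le r_0^{2|\lambda|}$. By \eqref{hj}, $\mathsf r_\lambda=1+O((1+|x|+|\lambda|)^2/n)$ for $|x|,|\lambda|\le n^{1/4}$.

Schur functions are orthonormal when the $\mathsf p_{i,m}$ are replaced by independent complex Gaussians of variance $m$. Hence $\sum_\lambda|F_{x,\lambda}|^2$ is a Gaussian integral. To evaluate it, identify $(x,\mathsf p)$ with the real distribution $\nu$ on $\partial S$ having these masses and moments. Its logarithmic energy is
$$
E(\nu)=\sum_{i,m}\frac{|\mathsf p_{i,m}|^2}m-\iint\mathcal K\,d\nu\,d\nu .
$$
This form is positive definite for $\sum x_i=0$. It is a compact perturbation of $|x|^2+\sum|\mathsf p_{i,m}|^2/m$, so it is coercive. Coercivity persists when $\mathcal K(\xi,\xi')$ is replaced by $\mathcal K(r_1\xi,r_1\xi')$ with $r_1>1$ close to $1$. Therefore $\sum_\lambda|F_{x,\lambda}|^2r_1^{2|\lambda|}\le Ce^{-\delta|x|^2}$. Choose $r_0<r_1$ with $\log r_0<\delta$. Then we may replace $\mathsf r_\lambda$ by $1$, drop the error in \eqref{radial}, and sum over the whole lattice, all with relative error $O(n^{-1})$. This gives
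$$
\mathcal Z_n=(1+O(n^{-1}))\,e^{\sum\mathcal P^{(i)}}\,\mathsf d^{-1/2}\sum_x\exp\max_{\nu\text{ with masses }x}\Big(\int u\,d\nu-E(\nu)\Big),
$$
where $\mathsf d$ is the real Fredholm determinant of $E|_{x=0}$ relative to $\sum|\mathsf p_{i,m}|^2/m$.

Let $\hat u$ be the harmonic extension of $u|_{\partial S}$ to both sides, and let $x^*$ be the vector of masses of $-\Delta\hat u\,dA$. Let $E_*(x)$ be the least energy with masses $x$. Completing the square, the maximum equals $\frac1{8\pi}\int|\nabla\hat u|^2-E_*(x-x^*)$. If $\phi$ in \eqref{Theta} takes the values $m_i$, then the dual form of $E_*$ at $m$ is $\frac1{2\pi}\int|\nabla\phi|^2$, and $m\cdot x^*=\frac1{4\pi}\int\nabla\phi\cdot\nabla u$. The lattice has covolume $\sqrt\ell$, so Poisson summation gives
$$
\sum_xe^{-E_*(x-x^*)}=\Big(\frac{\pi^{\ell-1}}{\ell\det E_*}\Big)^{1/2}\Theta_n .
$$

Let $g_0$ be a metric equal to $|d\xi|^2$ near each disc, and let $\mathcal N$ be the sum of the two Dirichlet-to-Neumann operators of $\partial S$. Then $E$ is the form of $2\pi\mathcal N^{-1}$. On a single round circle, $\mathcal N=2|i\partial_\theta|$ has determinant $\pi$. In general $\mathcal N$ differs from $\ell$ copies of this operator by a smoothing operator. Taking a Schur complement, we find ${\det}'\mathcal N=\pi^\ell/(\mathsf d\det E_*)$. The gluing formula of \cite{BFK} states that
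$$
\frac{{\det}'(\Ch,g_0)}{\operatorname{area}(\Ch,g_0)}=C_0^\ell\;\frac{{\det}'\mathcal N}{2\pi\ell}\,\det(S,g_0)\det(\Ch\setminus S,g_0),
$$
where $C_0$ is determined by the metric near one circle. By \eqref{D values}, $C_0=1$. Thus $\mathcal D(S,g_0)=\frac12\log({\det}'\mathcal N/\pi\ell)$, and
$$
\log\mathcal Z_n=\sum_i\mathcal P^{(i)}+\frac1{8\pi}\int|\nabla\hat u|^2+\mathcal D(S,g_0)+\log\Theta_n+O(n^{-1}).
$$
This is $\mathcal P_n+O(n^{-1})$, by \eqref{PA} and because radial functions are orthogonal to $H$ in the Dirichlet inner product.

\smallskip
\emph{Step 3: round backgrounds.} Let $\Omega$ be a component of $\Ch\setminus S$, with boundary curves $\Gamma_1,\dots,\Gamma_\ell$. Let $U$ be the union of $\Omega$ and thin annuli about the $\Gamma_i$. Let $\mu_i$ be the mass of the component of $\Ch\setminus\Omega$ bounded by $\Gamma_i$.

We build a second background $\bb'$ on the sphere obtained by gluing $\ell$ unit discs to $U$ through the coordinates $\xi$. Keep $\sigma$ and $W$ on $U$, and extend $\rho$ radially so that the $i$th disc has mass $\mu_i$. Near $\Gamma_i$ we have $f=\mathrm{const}\cdot\log|\xi|+\re H_i$ with $H_i$ holomorphic. Cauchy integrals on the new sphere give a holomorphic function $H_0$ on $U$ such that each $H_i-H_0$ extends to the $i$th disc. Hence $f-\re H_0$ extends from $U$ to each disc as a radial function plus a harmonic one. We choose the extensions so that $\bb'$ is as in Step 2.

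Next we fill $\Omega$. On both spheres, place $\infty$ outside $\overline U$, behind $\Gamma_1$. Let $\eta\in C_c^\infty(U)$ equal $1$ near $\overline\Omega$, and put
$$
h=\eta\,(\check Q*\vartheta-\check Q+\epsilon|z|^2),\qquad\dot W=-W\mathbf 1_\Omega,
$$
with $\vartheta$ a narrow radial mollifier and $\epsilon$ small. Then $\sigma+\Delta h\,dA$ has a smooth positive density on $U$. The same functions on $U$ deform $\bb$ to $\bb_1$ and $\bb'$ to $\bb_1'$.

Along these segments, the logarithms of the two weights differ on $U$ by a harmonic function. Its flux through each $\Gamma_i$ vanishes, because the masses agree and the derivative of the identifying map has winding number zero. So the weights differ by a change of gauge. By Lemma~\ref{Lem screening}, the measures $R_s\,dA$ and $R_s'\,dA$ agree on $\operatorname{supp}\eta$ up to $O(e^{-\delta\sqrt n})$. By \eqref{variation}, the increments of $\log\mathcal Z_n$ agree to the same accuracy.

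The increments of $\mathcal P_n$ agree exactly. Indeed, $\Theta_n$ is a product over the components of $\Ch\setminus S$, because these and the components of $S$ are the vertices of a tree. By \eqref{PA}, the increment then involves only $\chi(\Omega)$, $\det(\Omega,g)$, the $\mu_i$, and integrals over $U$ and $\partial\Omega$. It does not change when $\re H_0$ is subtracted from $f$, since $\re H_0$ is harmonic without flux and the changes of $\check Q$ and $u$ have compact support in $U$.

Steps 1 and 2 apply to $\bb_1'$ and $\bb'$. Therefore $\mathcal E_n(\bb)=\mathcal E_n(\bb_1)+O(n^{-1})$. Induction on the number of components of $\Ch\setminus S$ proves the round case.

\smallskip
\emph{Step 4: rounding the boundary.} We may assume $S\subset\C$. Near each boundary curve, let $\xi$ be the analytic continuation of its parametrisation by normalised $g$-arclength. Then $\rho$ equals a constant $\rho_0$ on $|\xi|=1$. Write $\xi=e^{t/2+i\theta}$. By the Cauchy--Kovalevskaya theorem, $W|_{t>0}$ continues to an analytic function $\hat W=\frac12\rho_0t^2+O(t^3)$ with $\Delta\hat W=\rho$.

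Let $h=\eta(t)(\langle\hat W\rangle-\hat W)$, where $\langle\cdot\rangle$ is the mean over $\theta$ and $\eta$ is a narrow cutoff. Then $h=O(t^3)$ and $\langle h\rangle=0$. Adding $sh\mathbf 1_S$ to $\check Q$ and $sh\mathbf 1_{\C\setminus S}$ to $W$ gives regular backgrounds with the same $S$, and $\bb_1$ is round. Formula \eqref{P var} remains valid, since $h$, $\nabla h$ and $\dot\varphi$ vanish on $\partial S$, and $\int_{\partial S}\dn\dot\varphi=0$. Hence
\begin{equation}\label{edge var}
\frac d{ds}\mathcal E_n=-n\int h\,\big(R-(n\rho+R_0+n^{-1}R_1)\mathbf 1_S\big)\,dA .
\end{equation}
Let $L$ be the union of the layers $|t|\le\epsilon_n=n^{-4/9}$. Off $S\cup L$, the function $R$ is negligible by \eqref{BM}. On $S\setminus L$, the error in \eqref{bulk} is $O(n^{-2}\operatorname{dist}(z,\partial S)^{-6})$. Thus $\C\setminus L$ contributes $O(n^{-1/9})$ to \eqref{edge var}. Since $\int R\,dA=n$, we also get
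\begin{equation}\label{mass}
\int_LR\,dA=n\sigma(L)+O(n^{2/9}).
\end{equation}

To bound $R$ on $L$, let $q\in\Pol_n$ have norm one. Near a boundary curve,
$$
|q|^2w\,dA=\Big|\sum_mq_m\xi^m\Big|^2e^{-n\hat W}\,dt\,\frac{d\theta}{2\pi},
$$
where $m$ runs over a translate of $\mathbb Z$. By \eqref{BM} on a fixed outer circle, $|q_m|\le n^Ce^{-\delta m}$ for $m>0$. So we may discard the terms with $m>n^{1/9}$. Put $\lambda=n\rho_0$ and $I_m=\int_{-3\epsilon_n}^{3\epsilon_n}e^{mt-\lambda t^2/2}\,dt$. Then $\sum|q_m|^2I_m\le1+O(n^{-1/3})$. By the Cauchy--Schwarz inequality, the density of $R\,dA$ with respect to $dt\,d\theta/2\pi$ on $L$ is at most
$$
(1+O(n^{-1/3}))\sum_{m\le n^{1/9}}\frac{e^{mt-\lambda t^2/2}}{I_m}+O(1)=\frac\lambda2\operatorname{erfc}\Big(t\sqrt{\tfrac\lambda2}\Big)+O(n^{2/3}).
$$
Here we used that $I_m$ is a full Gaussian integral, up to a negligible error, for $|m|\le2\lambda\epsilon_n$. The remaining terms are at most $2\epsilon_n^{-1}e^{-|m|\epsilon_n/8}$, as one sees by restricting $I_m$ to $[-2\epsilon_n,-\frac32\epsilon_n]$.

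The erfc profiles have total mass $n\sigma(L)+O(n^{1/9})$ on $L$. By the upper bound and \eqref{mass}, they differ from $R\,dA$ by $O(n^{2/9})$ in total variation. So on $L$, the measure multiplying $h$ in \eqref{edge var} is rotation invariant up to $O(n^{2/9})$. As $\langle h\rangle=0$ and $nh=O(n^{-1/3})$ there, $L$ contributes $O(n^{-1/9})$.
\end{proof}

\subsection{Singularities in the bulk}

\begin{proof}[Proof of Theorem~\ref{Thm general}]
By (A3), the integrals in \eqref{F} diverge at $p_j$ like $\log(1/\epsilon)$ times
$$
\tfrac14\big((2c_j+1-d_j)^2+\langle\omega_j'^2\rangle\big)-\tfrac1{12}\big((d_j-1)^2+\langle\omega_j'^2\rangle\big)=2d_j\kappa_j .
$$
Hence $\mathcal F$ is well defined. For a background with singular points, define $\mathcal P_n$ by \eqref{P cov} and \eqref{P flat}, integrating $\Delta f$ over $S\setminus\{p_j\}$, and add $\sum\kappa_j\log n$. We show that smoothing one singular point lowers $\mathcal E_n$ by $\mathcal C(d,c,\omega)+O(n^{-\delta})$. The expansion then follows from Proposition~\ref{Prop regular}, \eqref{Z to Z} and Stirling's formula.

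Let the point be $0$. On $3\D$ the rescaled density satisfies
$$
\rho^\epsilon(z):=\epsilon^{2-2d}\rho(\epsilon z)=\rho^0(z)(1+O(\epsilon^\alpha)),\qquad\rho^0=|z|^{2d-2}e^{2\omega}.
$$
Let $V^\epsilon=\int_{3\D}\log|\cdot-z'|^2\rho^\epsilon(z')\,dA(z')$. Fix a cutoff $\eta\in C_c^\infty(\D)$ equal to $1$ on $\frac12\D$, and a narrow radial mollifier $\vartheta$, both depending only on $(d,\omega)$. Put
$$
h^\epsilon=\eta\,(V^\epsilon*\vartheta-V^\epsilon),\qquad f^*=-2c\,\eta\log|z| .
$$
For $\epsilon\le\epsilon_0$, the densities $\rho^\epsilon+\Delta h^\epsilon$ are uniformly smooth and positive. Let $\bb^\epsilon$ be obtained by adding $\epsilon^{2d}h^\epsilon(z/\epsilon)$ to $\check Q$ and $f^*(z/\epsilon)$ to $f$. Put $T=n\epsilon^{2d}$.

For large $T$, Lemma~\ref{Lem screening} applies at scale $\epsilon$ along the segments used below. Take $\Psi=n\check Q_s-\eta_0\tilde f$, where $\eta_0$ is a fixed cutoff about $0$. Here $\tilde f=f_s$, unless $f_s$ has a positive charge at $0$, in which case $\tilde f=f+f^*(\cdot/\epsilon)\ge f_s$. This $\Psi$ is subharmonic because $n\rho\asymp T\epsilon^{-2}$ for $|z|\asymp\epsilon$. Negative charges at other points are included in $\Psi$ in the same way.

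First compare $\bb^\epsilon$ with $\bb^{\epsilon'}$ for $\epsilon\le\epsilon'\le2\epsilon$. By \eqref{variation}, \eqref{bulk} and \eqref{P var}, the two values of $\mathcal E_n$ differ by $O(1/T)$. Summing over dyadic scales,
\begin{equation}\label{dyadic}
\mathcal E_n(\bb^\epsilon)=\mathcal E_n(\bb^{\epsilon_0})+O(1/T).
\end{equation}

Next compare $\bb$ with $\bb^\epsilon$, assuming $T\epsilon^\alpha\le1$. In \eqref{variation} we may replace $R_s$ by $B_{3\epsilon\D}$, with error $O(e^{-\delta\sqrt T})$. After rescaling and a change of gauge, the weight on $3\D$ is $|z|^{2c}e^{-T(V^\epsilon+sh^\epsilon)+sf^*}$. It differs from its value at $\epsilon=0$ by a factor $1+O(T\epsilon^\alpha)$. The local Bergman functions are $O(T^C|z|^{2c(1-s)})$ on $\D$, by the mean value inequality. Hence
$$
\log\mathcal Z_n(\bb)-\log\mathcal Z_n(\bb^\epsilon)=\Lambda_0(T)+O(T^C\epsilon^\alpha+e^{-\delta\sqrt T}).
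$$
Rescaling the integrals in $\mathcal P_n$, and using that both measures give the same mass to $\epsilon\D$, we also get
$$
\mathcal P_n(\bb)-\mathcal P_n(\bb^\epsilon)=\Lambda_1T+\kappa\log T+\Lambda_2+O(T\epsilon^\alpha).
$$
The function $\Lambda_0$ and the numbers $\Lambda_1,\Lambda_2$ depend only on $(d,c,\omega)$. Put $\Lambda(T)=\Lambda_0(T)-\Lambda_1T-\kappa\log T-\Lambda_2$. Together with \eqref{dyadic},
$$
\mathcal E_n(\bb)-\mathcal E_n(\bb^{\epsilon_0})=\Lambda(T)+O\big(T^{-1}+T^Cn^{-\alpha/(2d)}\big).
$$
The left side does not involve $T$. Letting $n\to\infty$ with two fixed values $T<T'$ shows that $\Lambda(T')-\Lambda(T)=O(1/T)$. So $\Lambda(T)=\mathcal C(d,c,\omega)+O(1/T)$ for some constant $\mathcal C$. Taking for $T$ a small power of $n$ proves the claim.

To find $\mathcal C$ for constant $\omega$, apply the result to $Q=A|z|^{2d}$ and $f=2c\log|z|$, where $Ad^2=e^{2\omega}$. By \eqref{PA} and \eqref{D values}, $\mathcal F=-\kappa\log(Ad)-\frac1{12}\log d$. On the other hand,
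\begin{equation}\label{ML}
Z_n=n!\prod_{k=0}^{n-1}\frac{\Gamma(\frac{k+1+c}d)}{d\,(An)^{(k+1+c)/d}} .
\end{equation}
Comparing constant terms gives \eqref{C iso}. For $d\in\mathbb N$, the formula for $\Upsilon$ follows by grouping $k$ modulo $d$ and using the asymptotics of the Barnes function.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The first assertion follows from \eqref{kappa}. In the example, $\Delta Q=2|z|^2(1+a\cos2\theta)$. The function equal to $Q$ on $\overline\D$ and to $\frac12+\log|z|^2-\frac a3\re z^{-2}$ outside is $C^1$ and subharmonic. For $x=|z|^2>1$, the potential $Q$ exceeds it by $W_0+aW_1\cos2\theta$, where
$$
W_0=\tfrac12(x^2-1)-\log x,\qquad W_1=\tfrac23x^2-x+\tfrac1{3x}.
$$
Both have a double zero at $x=1$, and $0<W_1''\le\frac43W_0''$. So the excess is positive, $S=\overline\D$, and (A1)--(A3) hold. Finally, $\langle\omega'^2\rangle=\big\langle\frac{a^2\sin^22\theta}{(1+a\cos2\theta)^2}\big\rangle=(1-a^2)^{-1/2}-1$.
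\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm lem} \textup{(i)}]
Each component of $S$ has mass in $\frac1d\mathbb Z$, so $\Theta_n$ has period $d$. Each boundary curve is round, with $\xi$ a root of $P/r$. Near $p_j\in S$, use the coordinate $\xi=(P-P(p_j))^{1/d_j}$. Up to gauge, the weight is then exactly $|\xi|^{2c_j}e^{-n|\xi|^{2d_j}}$. Smooth the singularity at a fixed scale in this coordinate. By Lemma~\ref{Lem screening} and \eqref{variation}, $\log\mathcal Z_n$ changes by the same amount as for the potential $|z|^{2d_j}$, up to $O(e^{-\delta\sqrt n})$. By \eqref{ML} and the round case of Proposition~\ref{Prop regular}, $\log Z_n$ therefore has an expansion of the form \eqref{expansion} with error $O(n^{-1})$ along each residue class. Its coefficients must be those of Theorem~\ref{Thm general}.
\end{proof}

\subsection{Singularities near the boundary}\label{Sub critical}

We first justify the unfolding. For $d\ge2$, the normalised polynomials with given local degrees form a manifold whose dimension is the number of distinct critical points. If a tangent vector $\dot P$ fixes all critical values, then $P'$ divides $\dot P$. Since $\deg\dot P\le d-2$, this forces $\dot P=0$. So the critical values are local coordinates. Each non-critical $p_j$ is locally determined by $P(p_j)$.

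Fix $j\in J$, and write $p,D,c,a,\gamma_k$ for $p_j,d_j,c_j,a_j,\gamma_{jk}$. Put $s=\sqrt n\,\tau_j$. All estimates below are uniform in the other $\tau_i$. In this subsection $w=e^{-n|P|^2+f}$, and we shift $\check Q$ so that $\check Q=Q-W$. Multiplying $P$ by a unimodular constant, we assume $P(p)=a$. On a fixed neighbourhood $U$ of $p$ we use the coordinates
$$
y=P(z),\qquad x=\sqrt n\,(y-a)=\xi^D .
$$
Let $\varpi=\prod_i(z-p_i)^{c_i}$ and $q^\sharp=q\varpi/P'$, so that $|q|^2w\,dA(z)=|q^\sharp|^2e^{-n|y|^2}dA(y)$. For $k\in\mathbb Z$, define $e_k$ on $U$ by
$$
e_k^\sharp=\sqrt n\,e^{nay-na^2/2}\,\xi^{k+1+c-D}.
$$
Then $e_k=e_0\xi^k$, where $e_0$ is holomorphic and zero-free, and $|e_0|^2w\,dA=D^2|\xi|^{2c}e^{-|x|^2}dA(\xi)$. We write $[e_k]$ for the coefficient of $e_k$ in a Laurent expansion, and $\pp$ for the principal part at $p$ in the variable $z$.

We pair a function having a pole at $p$ with a polynomial by integrating first over $\arg\xi$. The result converges and is analytic in $c$ for $\re c>-1$. This extends the orthogonal projection $\Pi$ onto $\Pol_n$. For $0\le k<D$, put
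$$
F_k=(1-\Pi)\pp e_{k-D},\qquad\mathfrak a_k=[e_k]F_k .
$$
If $\eta$ is a cutoff depending on $|x|$ and equal to $1$ near $p$, then $\eta e_{k-D}$ is orthogonal to $\Pol_n$. Therefore
\begin{equation}\label{extremal}
F_k\ \text{ minimises }\ \|F-\eta e_{k-D}\|\ \text{ over }\ F\in\pp e_{k-D}+\Pol_n .
\end{equation}
Orthogonality on circles also gives $|\mathfrak a_k|\le C\|F_k-\eta e_{k-D}\|$.

\begin{lem}\label{Lem diff}
We have $\displaystyle\ \partial_{\tau_j}\log Z_n=-2\sum_{k=0}^{D-1}\gamma_k\big(na+\sqrt n\,\re\mathfrak a_k\big)+O(1)$.
\end{lem}

\begin{proof}
Let a dot denote $\partial_{\tau_j}$, and put $v=-\dot P/P'$. Then $v=O(1/z)$ at infinity. Near $p_i$, the function $P-P(p_i)$ is the $d_i$th power of a local coordinate. Differentiating this relation shows that $v-\delta_{ij}/P'$ is holomorphic at $p_i$, with value $\dot p_i$. Put
$$
\mathcal Lq=(vq)'+\sum_ic_i\,\frac{v-\dot p_i}{z-p_i}\,q .
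$$
Since $\dot w=2\re\big(-v\,\partial w+\sum_ic_i\frac{v-\dot p_i}{z-p_i}w\big)$, integration by parts gives $\partial_{\tau_j}\|q\|^2=2\re\langle\mathcal Lq,q\rangle$ for large $c_i$. By analytic continuation this holds for all $c_i>-1$. Hence $\partial_{\tau_j}\log Z_n=2\re\operatorname{Tr}(\Pi\mathcal L)$ on $\Pol_n$.

The only finite pole of $\mathcal Lq$ is $p$. Taking the polynomial part of $\mathcal Lq$ lowers degrees, so this part has trace zero. The contribution of $1/P'$ to $\mathcal L$ acts on $q^\sharp$ as $d/dy$, and the rest of $\mathcal L$ preserves holomorphic germs. Thus $\pp\mathcal Lq=\sqrt n\sum_{k<D}\gamma_k([e_k]q)\pp e_{k-D}$, and
$$
\operatorname{Tr}(\Pi\mathcal L)=\sqrt n\sum_{k<D}\gamma_k\big([e_k]\pp e_{k-D}-\mathfrak a_k\big).
$$
Up to a common constant, $e_k$ is $n^{k/(2D)}e^{na(y-a)}$ times a function independent of $n$. Expanding the exponential gives $\sqrt n\,[e_k]\pp e_{k-D}=-na+O(1)$.
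\end{proof}

\begin{lem}\label{Lem three}
Fix $k$ and write $\gamma=\gamma_k$. There is $s_0>0$ such that the following hold.
\begin{itemize}
\item[\textup{(a)}] If $s\ge s_0$, then $|\mathfrak a_k|\le Ce^{-\delta s^2}$.
\item[\textup{(b)}] If $s$ is bounded, so is $\mathfrak a_k$. For all but countably many $s\in\R$, it converges as $n\to\infty$ to a limit $\mathfrak a(\gamma,s)$ that depends only on $\gamma$ and $s$.
\item[\textup{(c)}] If $s\le-s_0$, then $\displaystyle\ \mathfrak a_k=\sqrt n\,\frac{r^2-a^2}a+\frac\gamma{2s}+O\Big(\frac{|s|^{-1/4}+|\tau_j|^{1/2}}{|s|}\Big)$.
\end{itemize}
\end{lem}

\begin{proof}
We use H\"ormander's estimate with
$$
\Psi=(n-A)\check Q+\log(1+|z|^2)-\sum_{c_i<0}2c_i\log|z-p_i| .
$$
We have $w\le Ce^{-\Psi}$. For a large constant $A$, the solutions are $O(z^{n-1})$ at infinity.

\smallskip
(a) The set $\{|x|\le s\}$ lies in $S$. In \eqref{extremal}, let $\eta$ decrease from $1$ to $0$ on $s/4\le|x|\le s/2$. If $c>0$, subtract from $\Psi$ a smoothing of $2c\log\max(|z-p|,\epsilon)$, where the circle $|z-p|=\epsilon$ lies in this annulus. The result is still subharmonic, since $n\Delta Q\asymp s^2\epsilon^{-2}$ there. Now $e^{-\Psi}\asymp w$ on the annulus, so we can solve $\bar\partial v=e_{k-D}\bar\partial\eta$ with $\|v\|\le Ce^{-\delta s^2}$. The competitor $\eta e_{k-D}-v$ proves (a).

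\smallskip
(b) From now on $\eta$ is fixed and supported in $|x|<1$. Let $\mathcal H_s$ be the affine space of functions $g=\xi^{k-D}+(\text{entire})$ such that
$$
E(g):=D^2\int|g-\eta\xi^{k-D}|^2|\xi|^{2c}e^{-|x|^2}dA(\xi)<\infty
$$
and, for some $C=C(g)$,
\begin{equation}\label{growth}
|g|^2e^{-|x|^2}\le|x|^C\,e^{-2(\re x-s)_+^2}\qquad(|x|\ge2).
\end{equation}
This space increases with $s$. It contains $\xi^{k-D}e^{-x^2/2}\int e^{tx}\vartheta(t)\,dt$ for every $\vartheta\in C_c^\infty(-\infty,2s)$ of integral one. So $m(s)=\inf_{\mathcal H_s}E$ is finite and non-increasing. Let $m_n(s)$ be the square of the minimum in \eqref{extremal}. For bounded $s$, Taylor expansion gives
\begin{equation}\label{W Taylor}
nW=2(\re x-s)_+^2+O\big((1+|x|^3)/\sqrt n\big).
\end{equation}

We claim that $\limsup m_n(s)\le m(s')$ for $s'<s$. Let $g\in\mathcal H_{s'}$, and put $g_\epsilon=g\int e^{\epsilon tx}\vartheta(t)\,dt$ with $\vartheta\in C_c^\infty(0,1)$ of integral one. The multiplier is $1+O(\xi^D)$, so it preserves the principal part. For every $N$ it is $O((1+\epsilon|x|)^{-N}e^{\epsilon(\re x)_+})$. Hence $E(g_\epsilon)\to E(g)$ as $\epsilon\to0$, by dominated convergence on $\re x\le1/\epsilon$ and by \eqref{growth} on the rest. For small $\epsilon$, the function $g_\epsilon$ satisfies \eqref{growth} at $s$, with $|x|^C$ replaced by $O(|x|^{-N})$ for every $N$. Cut off $e_0g_\epsilon$ at $|x|\asymp n^{1/6}$. By \eqref{W Taylor}, the H\"ormander correction is smaller than any power of $n$. This proves the claim. A single $g_\epsilon$ serves for all $s$ in a bounded set, so $m_n$ and $\mathfrak a_k$ are bounded there.

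The functions $g_n=F_k/e_0$ therefore form a normal family in $\xi$. We show that their limits lie in $\mathcal H_s$. The function $\log|g_n|^2-|x|^2+nW$ is subharmonic on $\{z\in U\setminus S:|x|>2\}$. On the parts of the boundary that lie in $S$ or in $\{|x|=2\}$, it is at most $C\log|x|$, by the mean value inequality on unit discs in $x$. On $\partial U$ it is at most $C\log n\le C'\log|x|$, by \eqref{BM} with $n+D$ in place of $n$, applied to $(z-p)^DF_k$. Since $\log|x|$ is harmonic, the bound holds throughout. With the mean value bound on $S$ and \eqref{W Taylor}, it gives \eqref{growth} in the limit.

Now let $s$ be a continuity point of $m$. By Fatou's lemma and the claim, every limit of $g_n$ minimises $E$ on $\mathcal H_s$. The minimiser is unique by strict convexity, so $\mathfrak a_k$ converges. By uniqueness and the symmetry $\xi\mapsto e^{2\pi i/D}\xi$, the minimiser has the form $\xi^k\tilde g(x)$ with $\tilde g-1/x$ entire. For such functions
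$$
E=D\int|\tilde g-\eta/x|^2\,|x|^{2\gamma}e^{-|x|^2}dA(x).
$$
Thus $\tilde g$, and its constant coefficient $\mathfrak a(\gamma,s)$, depend only on $\gamma$ and $s$.

\smallskip
(c) Put $t=a-r=|\tau_j|$, $\epsilon=|s|^{-1/2}$ and $\mathsf c=n^{\gamma/2}e^{na^2/2}$. Then $F^\sharp\sim\mathsf c\,(y-a)^{\gamma-1}$ at $p$ for every competitor $F$. We compare \eqref{extremal} with a problem for polynomials in $y$.

By Hermite interpolation, choose a rational function $L_1$ whose only finite pole is $p$, and a polynomial $L_2$, such that near $p$
$$
L_1^\sharp=(y-a)^{\gamma-1}\big(1+O((y-a)^2)\big),\qquad L_2/\varpi=D^{-1}(y-a)^{1-\gamma}\big(1+O((y-a)^2)\big).
$$
We take both divisible by a high power of $(P-a)(z-p)^{-D}\prod_{i\ne j}(z-p_i)$. We then multiply both by a high power of $(y+a)/(2a)$. Since $|y+a|^2\le4a^2-|y-a|^2$ for $|y|\le a$, this achieves
\begin{equation}\label{transfer}
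\sum_{P(z)=y}|L_1^\sharp|^2\le D|y-a|^{2\gamma-2},\qquad\sum_{P(z)=y}|L_2/\varpi|^2\le D^{-1}|y-a|^{2-2\gamma}\qquad(|y|\le a).
\end{equation}
For $|y|>a$ the first bound holds up to a factor $C(1+|y|)^C$. Neither function depends on $n$.

Let $\mathsf p$ be a polynomial of degree at most $N$ with $\mathsf p(a)=1$, and let $\varrho<a$. The function $H(y)=\mathsf p(y)\,y^{-N}(1-\varrho^2/(ay))^\gamma$ is holomorphic on $\{|y|\ge\varrho\}\cup\{\infty\}$. Let $\mathrm{hm}$ be the harmonic measure of this set at $a$. On $|y|=\varrho$ we have $|y-a|=a|1-\varrho^2/(ay)|$. So the mean over this circle is
\begin{equation}\label{circle}
\big\langle|\mathsf p|^2|y-a|^{2\gamma-2}\big\rangle=\Big(\frac\varrho a\Big)^{2N}\frac{(a^2-\varrho^2)^{2\gamma-1}}{a^{2\gamma}}\int\Big|\frac H{H(a)}\Big|^2d\,\mathrm{hm}.
\end{equation}
Mapping $a$ to the centre of a disc and keeping two Taylor coefficients,
\begin{equation}\label{Bessel}
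\int\Big|\frac H{H(a)}\Big|^2d\,\mathrm{hm}\ge1+\Big(\frac{a^2-\varrho^2}\varrho\Big)^2\,\Big|\mathsf p'(a)-\frac Na+\frac{\gamma\varrho^2}{a(a^2-\varrho^2)}\Big|^2 .
\end{equation}
We use these for $N=nr^2+O(1)$ and $\varrho\in I=[r-t\epsilon,r+t\epsilon]$. Put
$$
\mathsf E=\frac{D\mathsf c^2(2t)^{2\gamma-1}}a\int_I\Big(\frac\varrho a\Big)^{2nr^2}e^{-n\varrho^2}\,2\varrho\,d\varrho\ \asymp\ |s|^{2\gamma-1}e^{nW(p)}\ \ge\ e^{\delta s^2}.
$$

For a lower bound on $m_n(s)$, take $\mathsf p(y)=\mathsf c^{-1}\sum_{P(z)=y}L_2F_k/P'$. Since $L_2F_k$ is a polynomial, so is $\mathsf p$, and $\deg\mathsf p\le nr^2+O(1)$. The sum over the $D$ sheets at $p$ removes the fractional powers of $y-a$. Hence $\mathsf p(a)=1$ and $\mathsf p'(a)=na+\sqrt n\,\mathfrak a_k+O(1)$. By the Cauchy--Schwarz inequality and \eqref{transfer}, $D\mathsf c^2|\mathsf p|^2|y-a|^{2\gamma-2}\le\sum|F_k^\sharp|^2$ for $|y|\le a$. So $m_n(s)$ is at least $(1-O(\epsilon+t))\mathsf E$ times the minimum over $I$ of the right side of \eqref{Bessel}. Once we show
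\begin{equation}\label{upper}
m_n(s)\le(1+O(\epsilon+t))\,\mathsf E,
\end{equation}
it follows that $t\,|\mathsf p'(a)-nr^2/a+\gamma/(2t)|=O(\sqrt{\epsilon+t})$. This is (c).

To prove \eqref{upper}, let $M=\lfloor1/(t\epsilon)\rfloor\le\sqrt n$ and
$$
\mathsf T(X)=\sum_{m\ge0}\vartheta(m/M)\binom{-\gamma}m(-X)^m,
$$
where $\vartheta$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes beyond $1$. Repeated summation by parts in the omitted tail gives
\begin{equation}\label{truncation}
\mathsf T(X)=(1-X)^{-\gamma}\Big(1+O\Big(\frac1{M|1-X|}\Big)\Big),\qquad|X|\le1-\frac1M .
\end{equation}
For $|X|\ge1-1/M$, the maximum principle then gives $|\mathsf T(X)|\le C|X|^M|1-(1-1/M)^2/X|^{-\gamma}$. Let $\mathsf p(y)$ be the multiple of $y^N\mathsf T(r^2/(ay))$ with $\mathsf p(a)=1$. For a suitable $N=nr^2+O(1)$, the function $F=\mathsf cL_1\mathsf p(P)$ is a competitor in \eqref{extremal}. We estimate its norm on three regions.

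If $|y|=\varrho\in I$, then \eqref{truncation} gives $H/H(a)=1+O(\epsilon)$. By \eqref{transfer} and \eqref{circle}, this region contributes at most $(1+O(\epsilon+t))\mathsf E$.

Next let $y=\varrho e^{i\theta}$ with $\varrho\notin I$, $|\theta|\le\pi$ and $|y-a|\ge n^{-1/2}$. Put $Y=\sqrt n\,|\varrho-r|\ge|s|^{1/2}$. The quantities $|y-a|$ and $|\theta|+t$, and the bases of the powers $-\gamma$ above, are comparable up to powers of $Y$. Since $M\le\sqrt n$, we also have $(\varrho/r)^{2N}\max(1,r/\varrho)^{2M}e^{-n(\varrho^2-r^2)}\le Ce^{-\delta Y^2}$. So this region contributes at most $C\mathsf E\int_{|s|^{1/2}}^\infty Y^Ce^{-\delta Y^2}dY=O(\epsilon\mathsf E)$.

Finally, on $|y-a|\le n^{-1/2}$ we have $|\mathsf p(y)e^{-na(y-a)}|\le|s|^C$. Since $(F-e_{k-D})/e_0$ is holomorphic at $p$, the maximum principle bounds the contribution of this region by $|s|^C=O(\epsilon\mathsf E)$.
\end{proof}

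\begin{proof}[Proof of Theorem~\ref{Thm lem} \textup{(ii)}]
Define
\begin{equation}\label{B def}
\mathcal B_\gamma(s)=2\gamma\int_s^\infty\big(\re\mathfrak a(\gamma,s')-2\min(s',0)\big)\,ds'.
\end{equation}
By Lemma~\ref{Lem three}, the integrand is locally bounded, is $O(e^{-\delta s'^2})$ at $+\infty$, and is $\gamma/(2s')+O(|s'|^{-5/4})$ at $-\infty$. So $\mathcal B_\gamma$ is continuous and vanishes at $+\infty$, and $\mathcal B_\gamma+b_\gamma$ has a finite limit $\ell_\gamma$ at $-\infty$.

Let $\mathcal R_n(\tau)$ be $\log Z_n$ minus all the displayed terms of \eqref{uniform} other than $\mathcal M_n$. By \eqref{C3C4}, $\partial_{\tau_j}C_3=-2\sum_k\gamma_k\min(a,r^2/a)$. Lemma~\ref{Lem diff} therefore gives
$$
\partial_{\tau_j}\mathcal R_n=-2\sqrt n\sum_k\gamma_k\re\Big[\mathfrak a_k-\sqrt n\min\Big(\frac{r^2-a^2}a,0\Big)-\mathfrak a(\gamma_k,s)+2\min(s,0)\Big]+O(1).
$$
Integrate over an interval of length $\epsilon$ in $\tau_j$, and fix a large $s_1$. The part $|s|\le s_1$ contributes $o(1)$, by Lemma~\ref{Lem three} (b) and dominated convergence. This is uniform in the other $\tau_i$, because (b) holds along any sequence of their values. The rest contributes $O(s_1^{-1/4}+\epsilon^{1/2})$, by (a) and (c). Since $s_1$ is arbitrary,
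\begin{equation}\label{equicont}
|\mathcal R_n(\tau)-\mathcal R_n(\tau')|\le C|\tau-\tau'|^{1/2}+o(1)
\end{equation}
uniformly on the cube. If no $\tau_j$ vanishes, part (i) and \eqref{C3C4} give
$$
\mathcal R_n(\tau)=\mathcal M_n(\tau)+\sum_{j:\,\tau_j<0}\sum_k\ell_{\gamma_{jk}}+o(1).
$$
Such $\tau$ are dense. By \eqref{equicont}, $\mathcal R_n$ converges uniformly along each residue class modulo $d$, and the limit is continuous.

It remains to show that $\ell_\gamma=0$. Take $P=z$ with a single charge $\gamma$ at $a=1-\tau$. By \cite[Theorem 1.1]{By} with $d=1$, the quantity $C_5-\zeta'(-1)-\frac12\log(2\pi)$ equals $\frac\gamma2\log(2\pi)-\log G(1+\gamma)$ for $a<1$, and $-\gamma^2\log(1-a^{-2})$ for $a>1$. So $\mathcal M_n$ itself is continuous at $\tau=0$, which forces $\ell_\gamma=0$.
\end{proof}

\appendix

\section{Asymptotics of the radial norms}\label{App}

We prove \eqref{radial}, following the method of \cite{BKS}. We drop the index $i$, and primes denote derivatives in $t=\log|\xi|^2$. Let $\sigma$ be the radial measure on $\overline\D$, of mass $\mu$, and let $V(t)=\int\log|\xi-\xi'|^2\,d\sigma(\xi')+W$. Then $V''=e^{t+2\varphi}$, $V(0)=0$ and $V'(0)=\mu$. By definition,
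$$
\mathcal Z(N)=e^{n^2\iint\log|\xi-\xi'|\,d\sigma\,d\sigma}\prod_{j<N}\mathsf h_j,\qquad\mathsf h_j=\int_{-\infty}^{2\log r_0}e^{(j+1)t-nV+f}\,dt .
$$
Let $V^*$ be the Legendre transform of $V$, let $u=f-\varphi$, and put
$$
\mathsf G(t)=\int_{-\infty}^t\Big(\frac{u'^2}2-\frac{\varphi'^2}6\Big)dt+\frac{u'}2+\frac{\varphi'}4-\frac\varphi6-\frac t{12}.
$$
We regard $t$ as a function of $y=V'(t)$. Let $y=(j+\frac12)/n$ stay away from $0$ and be at most $\mu+\delta$. Laplace's method gives
\begin{equation}\label{hj}
\log\mathsf h_j=nV^*(y)+\frac12\log\frac{2\pi}n+u+\frac{\mathsf G'+\frac1{24}}{nV''}+O(n^{-2}).
\end{equation}
We claim that, for $N/n$ near $\mu$,
\begin{equation}\label{sum hj}
\sum_{j<N}\log\mathsf h_j=\int_0^{N/n}(n^2V^*+nu)\,dy+\frac N2\log\frac{2\pi}n-\frac{\log n}{12}+\zeta'(-1)+\mathsf G\big|_{y=N/n}+O(n^{-1}).
\end{equation}
If $\rho$ and $f$ are constant on $\C$, this is the asymptotic formula for $G(N+1)$. In general, subtract the Gaussian weight that agrees with ours near $0$. For small $y$ the two norms agree up to an exponentially small relative error. So the difference of the two expansions \eqref{hj} holds for all $j<N$, and its coefficients vanish near $y=0$. We sum it by the midpoint rule. The correction $-\frac1{24}(V^*)'=-\frac t{24}$ cancels the integral of $\frac1{24V''}\,dy$, and \eqref{sum hj} follows.

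Integration by parts gives $\int_0^\mu V^*dy=\frac12\int_{-\infty}^0V'^2\,dt=-\iint\log|\xi-\xi'|\,d\sigma\,d\sigma$. Moreover, $V^*$ has a double zero at $\mu$, and $\mathsf G(0)$ equals \eqref{P flat} for the unit disc. Substituting $N=n\mu+x$ in \eqref{sum hj} proves \eqref{radial}.

\end{document}
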